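\documentclass[12pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb,fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{defn}[thm]{Definition}

\def\t{\mathrel{\triangleleft}}
\def\ot{\otimes}
\def\wh{\widehat}
\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\FF{\mathbb{F}}
\def\As{\mathrm{As}}
\def\Op{\mathrm{Op}}
\def\Rack{\mathrm{R}}
\def\Quandle{\mathrm{Q}}
\def\bs{\backslash}

\title{All natural operations in rack and quandle cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine all natural operations in rack cohomology and in quandle cohomology, in any number of variables and with arbitrary constant coefficients. They are parametrized by the cohomology of powers of Eilenberg--Mac Lane spaces. Over $\QQ$ and $\FF_p$ they form a free commutative Rota--Baxter algebra, with one extra relation for quandles. Thus the Zinbiel product, the shadow product with its unit, and the Steenrod operations generate everything. The main tool is a Kan--Thurston theorem for racks: every rack receives a homology isomorphism from a rack whose rack space is aspherical. It also shows that the homology groups of a connected quandle can be prescribed arbitrarily in degrees $\geqslant 2$. Finally, finite connected quandles suffice to tell the mod $p$ operations apart.
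\end{abstract}
\keywords{Rack cohomology, quandle cohomology, cohomology operation, Zinbiel algebra, Rota--Baxter algebra, Kan--Thurston theorem.}
\subjclass[2020]{57K12, 55S05, 55N35, 17B38.}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{rack} is a set which acts on itself by automorphisms, as a group does by conjugation. It is a \emph{quandle} if every element fixes itself. These structures owe their place in knot theory to D.~Joyce and S.~Matveev \cite{J82,M82}. \emph{Rack cohomology} $H_{\Rack}$ is due to R.~Fenn, C.~Rourke, and B.~Sanderson \cite{FRS95,FRS07}. Its normalized version, \emph{quandle cohomology} $H_{\Quandle}$, was introduced by J.S.~Carter et al.\ \cite{CJKLS} as a source of invariants of knots and knotted surfaces.

The algebraic structure of these groups has been uncovered one layer at a time. F.~Clauwens \cite{Cl} studied the cup product, and found a \emph{Rota--Baxter operator} on the shadow cohomology, which is rack cohomology shifted by one degree. S.~Covez \cite{C1,C2} split the cup product into two halves and obtained a \emph{Zinbiel product}. S.~Covez, M.~Farinati, V.~Lebed, and D.~Manchon \cite{CFLM} derived this structure from a d.g.\ bialgebra and carried it over to quandle cohomology. Recently T.~Nosaka \cite{No1,No2} described the rack spaces of connected quandles as homotopy fibers. For finite connected quandles, at primes not dividing the order of a stabilizer, he showed that rack cohomology is a free Zinbiel algebra, and he computed Pontryagin--Thomas operations on it. These works construct or evaluate particular operations. They leave open whether further layers exist.

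\medskip
Our aim is to give the complete list, as J.-P.~Serre and H.~Cartan did for spaces \cite{Se,Ca}. Fix abelian groups $A_1,\ldots,A_s,A$ and integers $n_1,\ldots,n_s,m\geqslant1$. A \emph{rack operation} is a family of maps of sets
\[H_{\Rack}^{n_1}(X;A_1)\times\cdots\times H_{\Rack}^{n_s}(X;A_s)\longrightarrow H_{\Rack}^m(X;A),\]
natural in the rack $X$. \emph{Quandle operations} are defined likewise, using $H_{\Quandle}$ and quandles. Denote the resulting groups by $\Op_{\Rack}^m$ and $\Op_{\Quandle}^m$, and put
\begin{equation}\label{E:K}
K=K(A_1,n_1-1)\times\cdots\times K(A_s,n_s-1).
\end{equation}
Our main result, Theorem~\ref{T:main}, gives explicit isomorphisms
\[\Op_{\Rack}^m\cong\bigoplus_{r=1}^m H^{m-r}(K^r;A),\qquad
\Op_{\Quandle}^m\cong\bigoplus_{r=1}^m H^{m-r}\big(K\times(K,*)^{r-1};A\big).\]
Over $\QQ$ and $\FF_p$ this says that the operations form the free commutative Rota--Baxter algebra on $H^*(K)$, subject to the single relation $R(1)=0$ in the quandle case (Theorem~\ref{T:RB}). In particular the operations found so far, together with those of Steenrod, generate all the others and satisfy no hidden identity. Modulo $p$, no new identity appears even on finite connected quandles (Theorem~\ref{T:finite}).

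The shape of the answer can be guessed. M.~Szymik \cite{Sz} identified both theories with Quillen cohomologies, which points to $K$, viewed as a trivial \emph{simplicial} rack, as the universal example; see also T.~Lawson and M.~Szymik \cite{LS}. But an operation is defined on ordinary racks only, and cannot be evaluated on this object. We bridge the gap with an analogue of the theorem of D.~Kan and W.~Thurston \cite{KT}. Theorem~\ref{T:KT} replaces any rack, without changing its homology, by one whose rack space is aspherical. It also characterizes rack spaces up to acyclic maps, and determines which sequences of abelian groups occur as rack or quandle homology (Corollary~\ref{C:real}). Quandles are handled along with racks, because the quandle homology of $X$ turns out to be the rack homology of $X\times\ZZ$ (Proposition~\ref{P:hat}). To our knowledge these results are new.

Two questions are not settled here:
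\begin{enumerate}
\item Our operations also make sense for shelves. Is the list still complete there?
\item Are there mod $p$ operations, defined on finite racks only, which do not extend to all racks?
\end{enumerate}

\section{Rack spaces and their shadows}\label{S:spaces}

Racks are assumed non-empty. Spaces are compactly generated and of CW type. A \emph{homology equivalence} is a map inducing isomorphisms on integral homology. It then induces isomorphisms on $H^*(V\times-;A)$ for every space $V$ and every abelian group $A$.

A rack is a set $X$ with an operation $\t$ such that all maps $-\t y$ are bijective and $(x\t y)\t z=(x\t z)\t(y\t z)$. It is a quandle if $x\t x=x$ for all $x$. An \emph{augmented rack} $(G,X,\eta)$ consists of a group $G$, a right $G$-set $X$, and a map $\eta\colon X\to G$ with $\eta(xg)=g^{-1}\eta(x)g$. The rack operation is $x\t y=x\eta(y)$. We call it \emph{generating} if $\eta(X)$ generates $G$. Every rack has a generating augmentation in its associated group $\As(X)$. A morphism of augmented racks is a group homomorphism together with an equivariant map commuting with $\eta$.

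All our racks will come from the following recipe. Choose subgroups $C_i\subseteq G$, and elements $\eta_i\in G$ centralizing $C_i$. Put
\begin{equation}\label{E:coset}
X=\coprod_i C_i\bs G,\qquad \eta(C_ig)=g^{-1}\eta_ig.
\end{equation}

For a right $G$-set $S$, the complex $B(X;S)$ has one $n$-cube for each $(s;x_1,\ldots,x_n)\in S\times X^n$. The face $d_i^0$ deletes $x_i$. The face $d_i^1$ deletes $x_i$ and multiplies $s,x_1,\ldots,x_{i-1}$ by $\eta(x_i)$. The cellular complex $C(X;S)$ has differential $\partial=\sum_i(-1)^{i-1}(d_i^0-d_i^1)$. Three cases matter.
\begin{enumerate}
\item For $S$ a point we get the \emph{rack space} $BX$, with chain complex $C(X)$. Its cohomology is $H_{\Rack}(X)$, and $\pi_1(BX)=\As(X)$.
\item For $S=X$ we get the \emph{shadow space} $LX$, a covering $\pi\colon LX\to BX$.
\item For $S=G$ we get a principal covering of $BX$, with $G$ acting on the left. One has $B(X;S)=S\times_GB(X;G)$.
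\end{enumerate}
For a quandle, the cubes with $x_i=x_{i+1}$ for some $i\geqslant1$ span a subcomplex of $C(X;S)$ whenever $G=\As(X)$. The quotient is denoted by $C^{\Quandle}(X;S)$. For $S$ a point it is written $C^{\Quandle}(X)$ and defines quandle (co)homology.

The next fact is well known \cite{Cl,CFLM}.

\begin{lem}\label{L:trivial}
For a generating augmented rack, every element of $G$ acts on $C(X;G)$ by a map chain homotopic to the identity. The same holds for $C^{\Quandle}(X;G)$.
\end{lem}

\begin{proof}
For $x\in X$ put $h(g;x_1,\ldots,x_n)=(g;xg,x_1,\ldots,x_n)$. Since $g\eta(xg)=\eta(x)g$, we get $\partial h+h\partial=1-\eta(x)$. The map $h$ preserves degenerate cubes.
\end{proof}

The two first faces of a cube of $BX$ coincide. So the rule
\[[0,1]\times(x_0;x_1,\ldots,x_n)\longmapsto(x_0,x_1,\ldots,x_n)\]
defines a map $\varphi\colon S^1\times LX\to BX$ extending $\pi$ \cite[Theorem 5.14]{FRS07}. We isolate its properties, which recall those of the boundary of a link exterior.

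\begin{defn}
A \emph{link system} $(L,Z,\varphi)$ consists of a non-empty space $L$, a connected pointed space $Z$, and a map $\varphi\colon S^1\times L\to Z$ such that:
\begin{enumerate}
\item[(L1)] the map $\sigma\colon H_n(L)\to H_{n+1}(Z)$, $z\mapsto\varphi_*([S^1]\times z)$, is bijective for all $n\geqslant0$;
\item[(L2)] the loops $\varphi(S^1\times\{l\})$, $l\in L$, normally generate $\pi_1(Z)$.
\end{enumerate}
We write $\pi\colon L\to Z$ for the restriction of $\varphi$ to $\{1\}\times L$.
\end{defn}

The triple $(LX,BX,\varphi)$ is a link system, natural in $X$. Indeed, $\sigma$ matches the cubes of $LX$ with the cubes of $BX$ of positive dimension, and the loops in (L2) include all the edges.

An augmented rack also has a Borel space $X_G=X\times_GEG$. It is the disjoint union, over orbit representatives $x$, of the classifying spaces of the stabilizers $G_x$. The homomorphisms
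\begin{equation}\label{E:periph}
\ZZ\times G_x\longrightarrow G,\qquad(k,g)\longmapsto\eta(x)^kg,
\end{equation}
define a map $\varphi_\eta\colon S^1\times X_G\to BG$. We call $(G,X,\eta)$ \emph{peripherally injective} if all the maps \eqref{E:periph} are injective. An equivariant map $B(X;G)\to EG$ induces
\[\gamma\colon BX\to BG,\qquad\gamma'\colon LX\to X_G,\]
and these are natural up to homotopy. In the generating case,
\begin{equation}\label{E:square}
\gamma\varphi\simeq\varphi_\eta(1\times\gamma'),
\end{equation}
since the two sides induce the same homomorphism on the fundamental group of each component.

Condition (L1) shifts degrees, and this permits inductive comparisons. We shall use the following form of the argument three times.

\begin{lem}\label{L:boot}
Let $f$ be a map between non-negatively graded complexes of free left $\ZZ G$-modules, and suppose that $G$ acts trivially on the homology of both. Let $Q$ be the cone of $f$. If for some right $G$-module $M$ one has
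\[H_n(\ZZ\ot_GQ)\cong H_{n-1}(M\ot_GQ)\qquad\text{for all }n\geqslant0,\]
then $Q$ and $\ZZ\ot_GQ$ are acyclic.
\end{lem}

\begin{proof}
Suppose that $H_j(Q)=0$ for $j<n$. Then $H_{n-1}(M\ot_GQ)=0$, while $H_n(\ZZ\ot_GQ)$ is the group of coinvariants of $H_n(Q)$. Hence $H_n(Q)=I\cdot H_n(Q)$, where $I$ is the augmentation ideal. But $H_n(Q)$ is an extension of two trivial modules, so $I^2$ annihilates it. Thus $H_n(Q)=0$. By induction $Q$ is acyclic, hence contractible.
\end{proof}

\section{Quandle cohomology is a rack cohomology}\label{S:hat}

Make $\ZZ$ into a rack by $k\t l=k+1$. A \emph{graded rack} is a rack $Y$ with a rack homomorphism $\nu\colon Y\to\ZZ$. Morphisms of graded racks must commute with $\nu$. If $(G,Y,\eta)$ is generating and $Y$ is graded, then there is a homomorphism $\deg\colon G\to\ZZ$ with $\nu(yg)=\nu(y)+\deg g$ and $\deg\eta(y)=1$. By a \emph{graded augmented rack} we mean one equipped with such $\nu$ and $\deg$.

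For a quandle $X$, let $\wh X$ be the product rack $X\times\ZZ$, graded by the second projection.

\begin{prop}\label{P:hat}
The functor $X\mapsto\wh X$ is an equivalence between quandles and graded racks. The natural projection $C(\wh X)\to C^{\Quandle}(X)$ is a chain homotopy equivalence.
\end{prop}

\begin{proof}
In any rack $Y$, the map $\tau(y)=y\t y$ is an automorphism. It commutes with all rack homomorphisms and satisfies $y\t\tau(y')=y\t y'$. So the orbit set $Y/\tau$ is a quandle. If $Y$ is graded, then $\nu\tau=\nu+1$, hence $Y\cong(Y/\tau)\times\ZZ$. This gives the inverse functor.

Let $G=\As(X)$ act on $\wh X$ by $(x,k)g=(xg,k+\deg g)$, and put $\eta(x,k)=\eta(x)$. We apply Lemma~\ref{L:boot} to the projection $C(\wh X;G)\to C^{\Quandle}(X;G)$, with $M=\ZZ\wh X$. The actions on homology are trivial by Lemma~\ref{L:trivial}. The shift $\sigma$ identifies $C(\wh X;\wh X)$ with the positive degree part of $C(\wh X)$. It is compatible with the surjection
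\[\psi\colon C:=C^{\Quandle}(X;\wh X)\longrightarrow C^{\Quandle}_{>0}(X),\qquad((x_0,k);x_1,\ldots,x_n)\longmapsto(x_0,x_1,\ldots,x_n),\]
which anticommutes with the differentials. So it suffices to prove that $\ker\psi$ is acyclic.

The complex $C$ is free over $\ZZ[T^{\pm1}]$, where $T$ increases $k$ by one. Put
\[h((x_0,k);x_1,\ldots,x_n)=((x_0,k);x_0,x_1,\ldots,x_n).\]
Then $h^2=0$ and $\partial h+h\partial=1-T$. Therefore
\[\ker\psi=hC+(1-T)C=hC+\partial hC.\]
If $\partial hw\in hC$, then $(1-T)w\in hC$. Applying $h$ gives $(1-T)hw=0$, so $hw=0$. Hence $\ker\psi=hC\oplus\partial hC$, and $\partial$ maps the first summand isomorphically onto the second.
\end{proof}

For a trivial quandle $X$, the rack $\wh X$ is a free permutation rack, whose homology was computed by V.~Lebed and M.~Szymik \cite{LeSz}.

From now on we identify $H_{\Quandle}(X)$ with $H_{\Rack}(\wh X)$. Thus \emph{quandle operations are the operations on the rack cohomology of graded racks}.

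\section{An explicit family of operations}\label{S:ops}

Let $(L,Z,\varphi)$ be a link system, $V$ a space, and $t$ the standard generator of $H^1(S^1)$. For $a\in H^m(V\times Z;A)$, write the pullback of $a$ to $S^1\times V\times L$ as
\[1\times\pi^*a+t\times Da,\qquad Da\in H^{m-1}(V\times L;A).\]
Here $\pi$ also stands for $1_V\times\pi$. The map $D$ vanishes on classes coming from $V$. By (L1), it maps the kernel of the restriction to $V\times\{*\}$ isomorphically onto $H^{m-1}(V\times L;A)$. Denote the inverse by $P$. Thus
\begin{equation}\label{E:split}
H^m(V\times Z;A)=H^m(V;A)\oplus P\,H^{m-1}(V\times L;A),
\end{equation}
and $P$ is injective and natural in $V$. Since $t^2=0$, whenever the products are defined one has
\begin{equation}\label{E:Leibniz}
D(ab)=Da\cdot\pi^*b+(-1)^{|a|}\pi^*a\cdot Db.
\end{equation}

Take for $V$ a point, and coefficients in a commutative ring. Put $R=\pi^*P$. This is an operator of degree $1$ on the graded commutative algebra $H^*(L)$. Substituting $a=Pu$ and $b=Pv$ in \eqref{E:Leibniz}, we recover Clauwens's \emph{Rota--Baxter identity} \cite{Cl}:
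\begin{equation}\label{E:RB}
Ru\cdot Rv=R\big(u\cdot Rv-(-1)^{|u|}Ru\cdot v\big).
\end{equation}
On $H^{>0}(Z)$ we get the \emph{Zinbiel product} and the \emph{shadow product},
\[a\prec b=P(Da\cdot\pi^*b),\qquad a\circ b=P(Da\cdot Db),\]
of degrees $0$ and $-1$ respectively. By \eqref{E:Leibniz}, one has $ab=a\prec b+(-1)^{|a||b|}b\prec a$ and $(a\prec b)\prec c=a\prec(bc)$. For a rack, $a\prec b$ collects the terms of the cubical cup product in which the first argument is passed to $a$. Up to sign conventions, it is therefore the Zinbiel product of \cite{C2,CFLM}.

The unit of the shadow product is the class $\delta=P(1)\in H^1(Z)$. For a rack $Y$ it is represented by the cocycle taking the value $1$ on every edge. A grading of $Y$ is precisely an integral $0$-cochain on $LY$ whose coboundary is the pullback of this cocycle. Hence
\begin{equation}\label{E:R1}
Y\text{ admits a grading}\iff R(1)=\pi^*\delta=0\text{ in }H^1(LY;\ZZ).
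\end{equation}

\begin{example}
Classes $a,b\in H^1_{\Rack}(X)$ are functions on $X$ which are constant on orbits. Up to sign, $a\prec b$ is the class of $(x,y)\mapsto a(x)b(y)$. The product $a\circ b$ is the function $x\mapsto a(x)b(x)$.
\end{example}

We now iterate $P$, in a way that makes sense for arbitrary coefficients. Given a map $\chi\colon L\to W$, define
\[J_r^V\colon H^k(V\times W^r;A)\longrightarrow H^{k+r}(V\times Z;A)\]
as follows. The map $J_0^V$ is the pullback along the projection, and for $r\geqslant1$,
\begin{equation}\label{E:J}
J_r^V(c)=P\Big(\big(1_V\times(\chi,\pi)\big)^*J_{r-1}^{V\times W}(c)\Big).
\end{equation}
These maps are natural in $V$. By induction, replacing $\chi$ by $\kappa\chi$ amounts to first pulling $c$ back along $1_V\times\kappa^r$. We omit $V$ when it is a point. With coefficients in a ring, \eqref{E:Leibniz} shows that $P$ is $H^*(V)$-linear up to sign, so
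\begin{equation}\label{E:word}
J_r(c_1\times\cdots\times c_r)=\pm P\big(\chi^*c_1\cdot R(\chi^*c_2\cdot R(\cdots R(\chi^*c_r)\cdots))\big).
\end{equation}

\begin{defn}
Let $K$ be as in \eqref{E:K}, with fundamental classes $\iota_1,\ldots,\iota_s$. For a rack $X$ and a tuple $a=(a_i)$ with $a_i\in H_{\Rack}^{n_i}(X;A_i)$, let $\chi_a\colon LX\to K$ be the homotopy class with $\chi_a^*\iota_i=Da_i$. For $c=(c_r)\in\bigoplus_{r=1}^mH^{m-r}(K^r;A)$, put
\[\theta_c(a)=\sum_{r=1}^mJ_r(c_r)\in H^m_{\Rack}(X;A),\]
where the $J_r$ are formed with $\chi=\chi_a$.
\end{defn}

Each $\theta_c$ is a rack operation, and by restriction to graded racks also a quandle operation. For a pointed space $W$, we write $H^*(V\times(W,*)^r)$ for the subgroup of $H^*(V\times W^r)$ consisting of the classes which vanish whenever one of the last $r$ coordinates is set equal to the base point.

\section{Every rack has an aspherical model}\label{S:KT}

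A map of connected spaces is \emph{acyclic} if its homotopy fiber is acyclic. Equivalently, it induces isomorphisms in homology for every local system on the target. We use two classical results.
\begin{itemize}
\item Every connected pointed space is the target of an acyclic pointed map from the classifying space of a group \cite{KT}.
\item Every group embeds in a non-trivial simple acyclic group. One can take an algebraically closed group, which is simple \cite{Ne} and acyclic \cite{BDH}.
\end{itemize}
We also need a relative form of the first one, whose proof we include for completeness.

\begin{lem}\label{L:rel}
Let $H$ be a group, and $h\colon BH\to Z$ a pointed map to a connected space. Then there are a group $\Gamma\supseteq H$ and an acyclic map $q\colon B\Gamma\to Z$ whose restriction to $BH$ is pointed homotopic to $h$.
\end{lem}

\begin{proof}
Choose an acyclic map $q_0\colon B\Gamma_0\to Z$. The homotopy pullback of $h$ and $q_0$ maps acyclically to $BH$, and it receives an acyclic map from some $BH'$. We obtain homomorphisms $\alpha\colon H'\to H$ and $\beta\colon H'\to\Gamma_0$ such that $B\alpha$ is acyclic and $h\,B\alpha\simeq q_0\,B\beta$.

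Embed $H'$ in an acyclic group $N$. Then $H'$ embeds diagonally in $H\times N$ and in $\Gamma_0\times N$. Put
\[\Gamma=(H\times N)*_{H'}(\Gamma_0\times N).\]
The space $B\Gamma$ is the corresponding double mapping cylinder. The maps $h$ and $q_0$, preceded by the projections, glue to a map $q\colon B\Gamma\to Z$. For local systems coming from $Z$, the map $BH'\to B(H\times N)$ is a homology isomorphism. Hence so is $B(\Gamma_0\times N)\to B\Gamma$. Since $B(\Gamma_0\times N)\to Z$ is acyclic, so is $q$.
\end{proof}

\begin{thm}\label{T:KT}
Let $(L,Z,\varphi)$ be a link system.
\begin{enumerate}
\item There is a generating, peripherally injective augmented rack $(\Gamma,Y,\eta)$ for which $\gamma\colon BY\to B\Gamma$ and $\gamma'\colon LY\to Y_\Gamma$ are homotopy equivalences, together with maps $q\colon B\Gamma\to Z$ and $q'\colon Y_\Gamma\to L$ such that $q\varphi_\eta\simeq\varphi(1\times q')$. The map $q$ is acyclic, and $q'$ is bijective on components and acyclic on each.
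\item If the link system is that of a rack $X$, then $Y$ can be chosen with a rack homomorphism $f\colon Y\to X$ inducing an isomorphism on rack homology.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{Step 1: an aspherical replacement.} Choose a base point in each component $L_i$ of $L$. After a homotopy of $\varphi$, we may assume that $\pi$ sends these points to the base point of $Z$. In case (2) we choose vertices $x_i\in X$, and no homotopy is needed. Take acyclic pointed maps $q_i'\colon BC_i\to L_i$. The maps $\varphi(1\times q_i')$ assemble into a map
\[\bigvee_i(S^1\times BC_i)=B\big(\mathop{*}_i\,(\ZZ\times C_i)\big)\longrightarrow Z.\]
By Lemma~\ref{L:rel} it extends to an acyclic map $q_0\colon B\Gamma_0\to Z$, where $\Gamma_0$ contains each $\ZZ\times C_i$. Let $e_i\in\Gamma_0$ be the generator of the $i$-th copy of $\ZZ$. By (L2), the group $\Gamma_0$ is normally generated by the $e_i$ together with $\Pi=\ker(\Gamma_0\to\pi_1Z)$.

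\smallskip
\emph{Step 2: making the meridians generate.} Apply the Kan--Thurston theorem to the acyclic homotopy fiber of $q_0$. This gives an acyclic group $F$ and a homomorphism $\rho\colon F\to\Gamma_0$ with image $\Pi$, such that $q_0\,B\rho$ is null-homotopic. Choose a non-trivial simple acyclic group $N$, an element $n\neq1$ of $N$, and a simple acyclic group $N'\supseteq F\times N$. Put
\[\Gamma=(\Gamma_0\times F\times N)*_{F\times N}N',\]
where $F\times N$ embeds in the first factor by $(b,v)\mapsto(\rho(b),b,v)$.

Define $q\colon B\Gamma\to Z$ by $q_0$ on the first factor, by the constant map on $BN'$, and by the null-homotopy on the cylinder. Local systems from $Z$ are trivial on the acyclic spaces $B(F\times N)$ and $BN'$. So $q$ is acyclic, by the Mayer--Vietoris sequence.

Put $\eta_i=(e_i,1,n)$, and identify $C_i$ with $C_i\times1\times1$. Let $(\Gamma,Y,\eta)$ be given by \eqref{E:coset}. It is peripherally injective, and $Y_\Gamma=\coprod_iBC_i$. With $q'=\coprod_iq_i'$ we have $q\varphi_\eta\simeq\varphi(1\times q')$.

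We claim that the normal closure $\Lambda$ of the $\eta_i$ is all of $\Gamma$. It contains the commutators $(1,1,[n,v])$ for $v\in N$, and some of these are non-trivial. As $N'$ is simple, $\Lambda$ contains $N'$. In particular it contains $1\times1\times N$ and all $(\rho(b),b,1)$. Taking commutators with $1\times F\times1$ and using that $F$ is perfect, we get $1\times F\times1\subseteq\Lambda$. So $\Lambda$ contains $\Pi$ and the $e_i$, hence $\Gamma_0$. This proves the claim, and the augmented rack is generating.

\smallskip
\emph{Step 3: the rack space is aspherical.} Since $q$ and $q'$ are homology equivalences, $(Y_\Gamma,B\Gamma,\varphi_\eta)$ satisfies (L1). So does $(LY,BY,\varphi)$. By \eqref{E:square}, the two shifts $\sigma$ form a homotopy commutative square of chain maps with $\gamma$ and $\gamma'$. Passing to cones, we get
\[H_n(B\Gamma,BY)\cong H_{n-1}(Y_\Gamma,LY)\qquad\text{for all }n.\]
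This is the hypothesis of Lemma~\ref{L:boot} for the map $C(Y;\Gamma)\to C(E\Gamma)$ and $M=\ZZ Y$. The actions on homology are trivial by Lemma~\ref{L:trivial}. Hence $B(Y;\Gamma)$ is acyclic.

Its fundamental group is the kernel of $\As(Y)\to\Gamma$. This kernel acts trivially on $Y$, so it is central in $\As(Y)$. Being abelian and perfect, it is trivial. Thus $B(Y;\Gamma)$ is contractible, and $\gamma,\gamma'$ are homotopy equivalences. This proves (1).

\smallskip
\emph{Step 4: the homomorphism.} Suppose now that $(L,Z)=(LX,BX)$, and put $G=\As(X)$. The homomorphism $q_*\colon\Gamma\to G$ sends $\eta_i$ to $\eta(x_i)$, and $C_i$ into the stabilizer of $x_i$. Hence $f(C_ig)=x_i\,q_*(g)$ defines a morphism of augmented racks. Let $Q$ be the cone of the induced map $C(Y;G)\to C(X;G)$.

The group $G$ acts trivially on the homology of $C(X;G)$ by Lemma~\ref{L:trivial}. By Step 3, the homology of $C(Y;G)$ is $H_*(B\Gamma;\ZZ G)$. The acyclic map $q$ identifies it equivariantly with that of $C(X;G)$. So this action is trivial as well.

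Next, factor $Lf$ as $LY\to B(Y;X)\to LX$. By Step 3, the first map is equivalent to $Y_\Gamma\to X_\Gamma$. The space $X_\Gamma$ is the pullback of the covering $LX$ along $q$, so its projection to $LX$ is a homology equivalence. On $BC_i$, the composite $Y_\Gamma\to X_\Gamma\to LX$ is a pointed lift of a map pointed homotopic to $\pi q_i'$. It is therefore homotopic to $q_i'$. It follows that $LY\to B(Y;X)$ is a homology equivalence. By the naturality of $\sigma$,
\[H_n(\ZZ\ot_GQ)=H_n(BX,BY)\cong H_{n-1}(LX,LY)\cong H_{n-1}(LX,B(Y;X))=H_{n-1}(\ZZ X\ot_GQ).\]
Lemma~\ref{L:boot} completes the proof.
\end{proof}

If $X$ is graded, then $Y$ is graded by $\nu f$. So part (2) applies to quandle homology too. Part (1) shows that a connected space receives an acyclic map from a rack space if and only if it is the space $Z$ of a link system. For the ``only if'' direction, compose $\varphi$ with the acyclic map.

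By P.~Etingof and M.~Gra\~na \cite{EG}, the Betti numbers of a finite rack are the powers of its number of orbits. Without finiteness, no constraint of this kind survives.

\begin{cor}\label{C:real}
For a sequence $(M_n)_{n\geqslant1}$ of abelian groups, the following are equivalent:
\begin{enumerate}
\item it is the rack homology of a rack;
\item it is the quandle homology of a quandle;
\item $M_1$ is free and non-zero.
\end{enumerate}
If $M_1=\ZZ$, the rack and the quandle are connected.
\end{cor}

\begin{proof}
The first homology group is free on the orbits. This gives (1)$\Rightarrow$(3) and the last statement. Proposition~\ref{P:hat} gives (2)$\Rightarrow$(1).

Assume (3). Let $L$ be the disjoint union of a wedge of Moore spaces and a discrete set, chosen so that $H_n(L)=M_{n+1}$ for all $n\geqslant0$. The quotient map $S^1\times L\to\Sigma(L_+)$ is a link system in which $\pi$ is constant. The rack $Y$ of Theorem~\ref{T:KT} has the required homology, and satisfies $R(1)=0$. By \eqref{E:R1} it admits a grading, so $Y\cong\wh X$ for a quandle $X$.
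\end{proof}

\section{Racks with free cohomology}\label{S:free}

We now build ordinary racks which play the role of Eilenberg--Mac Lane spaces. Let $N$ be a non-abelian simple group. Take a non-empty family of subgroups $C_j\subseteq N$, and elements $\eta_j\neq1$ of $N$ centralizing $C_j$. Recipe \eqref{E:coset} provides two augmented racks $(G,U,\eta)$.
\begin{itemize}
\item In the \emph{ungraded case}, $G=N$, with the subgroups $C_j$ and the elements $\eta_j$.
\item In the \emph{graded case}, $G=N\times\ZZ$, with the subgroups $C_j\times0$ and the elements $(\eta_j,1)$. Both $\nu$ and $\deg$ are given by the second coordinate.
\end{itemize}
Both are generating, since the commutators $[\eta_j,v]$, $v\in N$, normally generate $N$. In both cases $U_G=W:=\coprod_jBC_j$. Choose a base point in $W$, and form the maps $J_r$ with $\chi=\gamma'\colon LU\to W$.

\begin{prop}\label{P:free}
Suppose that $N$ is acyclic, and let $m\geqslant1$. Then $\sum_rJ_r$ is an isomorphism
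\begin{align*}
\bigoplus_{r=1}^mH^{m-r}(W^r;A)&\longrightarrow H^m_{\Rack}(U;A)&&\text{in the ungraded case,}\\
\bigoplus_{r=1}^mH^{m-r}\big(W\times(W,*)^{r-1};A\big)&\longrightarrow H^m_{\Rack}(U;A)&&\text{in the graded case.}
\end{align*}
For $A=\FF_p$, it is enough to assume that $H^i(N;\FF_p)=0$ for $0<i\leqslant m+2$.
\end{prop}

\begin{proof}
Put $E=B(U;G)$, $Z=BU$, and $Z^\circ=N\bs E$. The covering $\rho\colon Z^\circ\to Z$ is the identity in the ungraded case, and is infinite cyclic in the graded case. We have $LU=\coprod_jC_j\bs E$, so $\pi$ factors as $\rho\pi^\circ$ with $\pi^\circ\colon LU\to Z^\circ$.

The acyclic group $N$ acts trivially on $H_*(E)$, by Lemma~\ref{L:trivial}. The Cartan--Leray spectral sequence then shows that $E\to Z^\circ$ is a homology equivalence. Up to homotopy, $C_j\bs E\to BC_j\times Z^\circ$ is a map of fibrations over $BC_j$ which restricts to $E\to Z^\circ$ on the fibers. Comparing Serre spectral sequences, we find that
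\begin{equation}\label{E:product}
(\chi,\pi^\circ)\colon LU\longrightarrow W\times Z^\circ\quad\text{is a homology equivalence.}
\end{equation}
We omit the coefficients $A$ from now on.

\smallskip
\emph{The ungraded case.} By \eqref{E:split} and \eqref{E:product}, for every space $V$,
\[H^m(V\times Z)\cong H^m(V)\oplus H^{m-1}(V\times W\times Z),\]
the second summand being embedded by $P(1_V\times(\chi,\pi))^*$. In view of \eqref{E:J}, induction on $m\geqslant0$ shows that
\[\sum_{r\geqslant0}J_r^V\colon\bigoplus_{r\geqslant0}H^{m-r}(V\times W^r)\longrightarrow H^m(V\times Z)\]
is bijective for all $V$. Now take for $V$ a point.

\smallskip
\emph{The graded case.} We first show, by induction on $m\geqslant0$, that for every $V$ the map
\begin{equation}\label{E:cover}
\sum_{r\geqslant0}\rho^*J_r^V\colon\bigoplus_{r\geqslant0}H^{m-r}\big(V\times(W,*)^r\big)\longrightarrow H^m(V\times Z^\circ)
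\end{equation}
is bijective. For $m=0$ this holds because $Z^\circ$ is connected.

The map $C(E)\to C(Z^\circ)$ is a chain homotopy equivalence. So, by Lemma~\ref{L:trivial}, the deck transformations of $Z^\circ$ act trivially on $H^*(V\times Z^\circ)$. The covering $\rho$ is classified by $\delta$. Its Wang sequence shows that
\[\rho^*\colon H^m(V\times Z)\to H^m(V\times Z^\circ)\]
is onto in every degree, with kernel $\delta\cdot H^{m-1}(V\times Z)$. By \eqref{E:Leibniz} and \eqref{E:R1}, one has $\delta\cdot b=P(\pi^*b)$. Hence
\[\ker\rho^*=P\big((\pi^\circ)^*H^{m-1}(V\times Z^\circ)\big).\]
On the other hand, \eqref{E:product} gives
\[H^{m-1}(V\times LU)\cong H^{m-1}(V\times Z^\circ)\oplus H^{m-1}\big(V\times(W,*)\times Z^\circ\big),\]
where the first summand is the image of $(\pi^\circ)^*$. Together with \eqref{E:split}, this yields
\[H^m(V\times Z^\circ)\cong H^m(V)\oplus H^{m-1}\big(V\times(W,*)\times Z^\circ\big),\]
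the second summand being embedded by $\rho^*P(1_V\times(\chi,\pi^\circ))^*$. Apply the induction hypothesis to $V\times W$ and to its retract $V\times\{*\}$. It identifies the second summand with $\bigoplus_{r\geqslant1}H^{m-r}(V\times(W,*)^r)$. By \eqref{E:J}, the resulting isomorphism is \eqref{E:cover}.

Finally, for $m\geqslant1$ the map $P(\chi,\pi^\circ)^*$ is an isomorphism from $H^{m-1}(W\times Z^\circ)$ to $H^m(Z)$. Using \eqref{E:cover} with $V=W$, we obtain the statement.

\smallskip
Under the weaker hypothesis on $N$, the same two spectral sequences show that $E\to Z^\circ$ is a mod $p$ cohomology isomorphism in degrees $\leqslant m+1$, and that \eqref{E:product} is one in degrees $\leqslant m$. The inductions use no higher degrees.
\end{proof}

\begin{defn}
A \emph{universal rack} for $K$ is a rack $U$ as above, graded or not, such that $N$ is acyclic and $(G,U,\eta)$ is peripherally injective, together with a pointed homology equivalence $\kappa\colon W\to K$. Its \emph{universal classes} are
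\[u_i=P\big((\kappa\gamma')^*\iota_i\big)\in H_{\Rack}^{n_i}(U;A_i).\]
\end{defn}

By construction $\chi_u=\kappa\gamma'$, so $\theta_c(u)=\sum_rJ_r((\kappa^r)^*c_r)$. Thus Proposition~\ref{P:free} says that every class of positive degree on $U$ is the value at $u$ of exactly one of our operations, where in the graded case the $c_r$ range over the groups $H^{m-r}(K\times(K,*)^{r-1};A)$. The next result shows that there are enough universal racks.

\begin{prop}\label{P:embed}
Let $(\Gamma,Y,\eta)$ be a peripherally injective augmented rack, and $\chi\colon Y_\Gamma\to K$ a map. Then there are a universal rack $(G,U,\eta)$ and a morphism $g\colon(\Gamma,Y)\to(G,U)$ such that the composite $Y_\Gamma\to U_G\xrightarrow{\kappa}K$ is homotopic to $\chi$. In particular,
\[D(g^*u_i)=(\chi\gamma')^*\iota_i\qquad\text{for all }i.\]
If $(\Gamma,Y,\eta)$ is graded, then $U$ and $g$ can be chosen graded.
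\end{prop}

\begin{proof}
Choose orbit representatives $y_l$, with stabilizers $S_l$. In the graded case take $\nu(y_l)=0$, and note that $\deg S_l=0$. Let $K_j$ be the components of $K$, each with a base point, one of which is that of $K$. Define $j(l)$ by $\chi(BS_l)\subseteq K_{j(l)}$. We may assume that $\chi$ is pointed on each $BS_l$.

For each $j$, apply Lemma~\ref{L:rel} to the free product of the $S_l$ with $j(l)=j$. We get a group $C_j$, embeddings $\alpha_l\colon S_l\to C_{j(l)}$, and an acyclic map $\kappa_j\colon BC_j\to K_j$ with $\kappa_{j(l)}B\alpha_l\simeq\chi|_{BS_l}$. Put $\kappa=\coprod_j\kappa_j$.

Form the free product of $\Gamma$ and all the groups $\langle z_j\rangle\times C_j$, where the $z_j$ have infinite order. Adjoin letters $g_l$ subject to
\[g_l\,\eta(y_l)^ks\,g_l^{-1}=z_{j(l)}^k\,\alpha_l(s)\qquad(k\in\ZZ,\ s\in S_l).\]
By peripheral injectivity, the result $\Gamma'$ is a multiple HNN extension, so it contains the free product. Embed $\Gamma'$ in a simple acyclic group $N$, and put $\eta_j=z_j$. These data define a universal rack.

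In the ungraded case, regard $\Gamma'$ as a subgroup of $G=N$. In the graded case, extend $\deg$ to $\Gamma'$ by $\deg z_j=1$, $\deg C_j=0$, $\deg g_l=0$. Then regard $\Gamma'$ as a subgroup of $G=N\times\ZZ$ via $x\mapsto(x,\deg x)$. In both cases put
\[g(y_lx)=C_{j(l)}\,g_lx\qquad(x\in\Gamma).\]
The HNN relations show that $g$ is well defined and commutes with $\eta$. It is equivariant, it preserves $\nu$ in the graded case, and it induces $B\alpha_l$ on $BS_l$. The formula for $D(g^*u_i)$ follows from the naturality of $D$ and $\gamma'$.
\end{proof}

\section{There are no other operations}\label{S:main}

\begin{thm}\label{T:main}
For any abelian groups $A_1,\ldots,A_s,A$ and any $n_1,\ldots,n_s,m\geqslant1$, the assignment $c\mapsto\theta_c$ defines isomorphisms
\[\bigoplus_{r=1}^mH^{m-r}(K^r;A)\xrightarrow{\ \sim\ }\Op_{\Rack}^m,\qquad
\bigoplus_{r=1}^mH^{m-r}\big(K\times(K,*)^{r-1};A\big)\xrightarrow{\ \sim\ }\Op_{\Quandle}^m.\]
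\end{thm}

\begin{proof}
We treat both statements at once. For the second one, all racks and morphisms below are graded, which is legitimate by Proposition~\ref{P:hat}.

Universal racks exist: apply Proposition~\ref{P:embed} to $\Gamma=Y=\ZZ$, with $\eta$ constant equal to the generator. On any of them, $c\mapsto\theta_c(u)$ is bijective by Proposition~\ref{P:free}. Hence $c\mapsto\theta_c$ is injective.

Let $\theta$ be an arbitrary operation. For each universal rack $U$ there is a unique $c(U)$ with $\theta(u)=\theta_{c(U)}(u)$. We claim that $c(U)$ does not depend on $U$. Given universal racks $(G_1,U_1)$ and $(G_2,U_2)$, put
\[\Gamma=G_1*G_2,\qquad Y=(U_1\times_{G_1}\Gamma)\sqcup(U_2\times_{G_2}\Gamma),\]
and extend $\eta$ equivariantly, as well as $\nu$ and $\deg$ in the graded case. The stabilizers are unchanged. So $Y$ is peripherally injective, and $Y_\Gamma=(U_1)_{G_1}\sqcup(U_2)_{G_2}$. Apply Proposition~\ref{P:embed} to $\kappa_1\sqcup\kappa_2$. We obtain a universal rack $U_3$ and homomorphisms $U_1\to U_3\leftarrow U_2$. They preserve the universal classes, since $D$ is injective in positive degrees. By naturality and uniqueness, $c(U_1)=c(U_3)=c(U_2)$. Denote the common value by $c$.

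Now let $X$ be any rack, and $a$ any tuple of classes on it. Take $f\colon Y\to X$ as in Theorem~\ref{T:KT}. As $\gamma'\colon LY\to Y_\Gamma$ is a homotopy equivalence, we can write $\chi_{f^*a}\simeq\chi\gamma'$. Proposition~\ref{P:embed} provides a universal rack $U$ and a homomorphism $g\colon Y\to U$ with $g^*u=f^*a$. Then
\[f^*\big(\theta(a)-\theta_c(a)\big)=g^*\big(\theta(u)-\theta_c(u)\big)=0.\]
Since $f^*$ is bijective, $\theta(a)=\theta_c(a)$.
\end{proof}

\begin{rem}
Suppose that all $n_i\geqslant2$. Then $K$ and the universal racks are connected, and $Y$ is connected whenever $X$ is. So the same answer holds for operations defined only on connected racks, or only on connected quandles.
\end{rem}

\begin{example}
Quandle $2$-cocycles give invariants of knots, and $3$-cocycles give invariants of knotted surfaces. The natural maps $H^2_{\Quandle}(-;A_1)\to H^3_{\Quandle}(-;A)$ form the group
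\[H^2(A_1;A)\oplus\mathrm{Hom}(A_1,A),\]
where the first summand is group cohomology. A class $c\in H^2(A_1;A)$ acts by $a\mapsto P(\chi_a^*c)$. A homomorphism $\lambda$ acts by $a\mapsto\delta\cdot\lambda_*a$. No other natural construction exists.
\end{example}

Over a prime field the theorem becomes purely algebraic. Let all coefficients be $k$, where either $k=\FF_p$, or $k=\QQ$ and all $n_i\geqslant2$. Then $\mathcal A=H^*(K;k)$ has finite type. For $k=\QQ$ it is the free graded commutative algebra on the $\iota_i$. For $k=\FF_p$ it is generated by Steenrod operations applied to the $\iota_i$ \cite{Se,Ca}.

By a \emph{Rota--Baxter algebra} we mean a unital graded commutative $k$-algebra with a linear operator $R$ of degree $1$ satisfying \eqref{E:RB}. Composition with $D$ identifies $\Op^{m}$ with the natural transformations taking values in $H^{m-1}(LX;k)$. So $\mathcal S_{\Rack}=\bigoplus_m\Op^m_{\Rack}$ and $\mathcal S_{\Quandle}=\bigoplus_m\Op_{\Quandle}^m$, with degrees lowered by one, are Rota--Baxter algebras. The maps $\chi_a^*$ define algebra homomorphisms from $\mathcal A$ to both.

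\begin{thm}\label{T:RB}
The algebra $\mathcal S_{\Rack}$ is the free Rota--Baxter algebra on the algebra $\mathcal A$, and $\mathcal S_{\Quandle}$ is its quotient by the relation $R(1)=0$. Explicitly, fix a homogeneous basis of $\mathcal A$ consisting of $1$ and of classes vanishing at the base point. Then the operations
\[a\longmapsto P(\chi_a^*c_1)\prec\big(P(\chi_a^*c_2)\prec(\cdots\prec P(\chi_a^*c_r))\big),\]
with $r\geqslant1$ and $c_1,\ldots,c_r$ in this basis, form a basis of the rack operations. Those with $c_2,\ldots,c_r\neq1$ form a basis of the quandle operations. Consequently, all operations are generated by $\prec$, $\circ$, $\delta$ and, for $k=\FF_p$, the Steenrod operations.
\end{thm}

\begin{proof}
One has $P(v\cdot Rw)=Pv\prec Pw$. So the statement about bases follows from Theorem~\ref{T:main}, the K\"unneth formula, and \eqref{E:word}.

Consider the words $c_1R(c_2R(\cdots R(c_r)))$ in the free Rota--Baxter algebra on $\mathcal A$; compare \cite{GK}. Their span contains $\mathcal A$ and is stable under $R$. It is stable under products, by \eqref{E:RB} and induction on the total length. So the words span the free algebra. They map to a basis of $\mathcal S_{\Rack}$, which proves the first claim.

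If $R(1)=0$, then \eqref{E:RB} with $u=1$ gives $R^2=0$. So every word with $c_j=1$ for some $j\geqslant2$ vanishes. The remaining words span the quotient, and they map to a basis of $\mathcal S_{\Quandle}$. Here the relation $R(1)=0$ holds in $\mathcal S_{\Quandle}$ by \eqref{E:R1}.

Finally, $P$ turns products in $H^*(LX)$ into shadow products. It commutes with Steenrod operations up to sign, by the definition of $D$ and the Cartan formula. Hence each $P(\chi_a^*c)$ is obtained from the $a_i$ and $\delta$ using $\circ$ and Steenrod operations.
\end{proof}

If $h(z)$ is the Poincar\'e series of $\mathcal A$, we obtain
\[\sum_m\dim\Op_{\Rack}^m\,z^m=\frac{z\,h(z)}{1-z\,h(z)},\qquad
\sum_m\dim\Op_{\Quandle}^m\,z^m=\frac{z\,h(z)}{1+z-z\,h(z)}.\]

\begin{rem}
Words of the above kind appear in Clauwens's basis for the cohomology of dihedral quandles \cite{Cl}, where he also uses a square-zero operator in the quandle case. Theorem~\ref{T:RB} shows that this pattern is the universal one. In \cite{CFLM}, a Zinbiel product on $H_{\Quandle}$ is defined by passing to a quotient of $H_{\Rack}$. We do not claim that it equals the product $\prec$ obtained here through $\wh X$. It is natural, so it is one of the operations listed above.
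\end{rem}

\section{Finite quandles detect the mod $p$ operations}\label{S:finite}

Universal racks are infinite, whereas applications mostly use finite quandles. Rationally, finite racks have very little cohomology \cite{EG}, and many operations vanish on all of them. Modulo $p$, nothing is lost.

\begin{thm}\label{T:finite}
Let all coefficients be $\FF_p$, and all $n_i\geqslant2$. For every $m\geqslant1$ there are a finite connected quandle $U$ and tuples of classes $u$ in $H_{\Rack}(U)$ and $u'$ in $H_{\Quandle}(U)$ such that the evaluation maps
\[\Op_{\Rack}^m\to H_{\Rack}^m(U),\quad\theta\mapsto\theta(u),\qquad
\Op_{\Quandle}^m\to H_{\Quandle}^m(U),\quad\theta\mapsto\theta(u'),\]
are injective.
\end{thm}

\begin{proof}
We use two known facts. First, $H^i(\mathrm{GL}_n(\FF_q);\FF_p)=0$ for $q=p^d$, all $n$, and $0<i<d(p-1)$ \cite[Theorem 6]{Qu}. Second, the mod $p$ homology of the spaces $K(\FF_p,n)$, $n\geqslant1$, is generated, under the products induced by addition and by cup product, by classes coming from $B(\ZZ/p)$ \cite[\S8]{Wi}.

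By the second fact, $H_{\leqslant m}(K;\FF_p)$ is spanned by the images of finitely many pointed maps from classifying spaces of elementary abelian $p$-groups. Add these maps using the $H$-space structure of $K$. For every elementary abelian $p$-group $C$ of sufficiently large rank, this gives a pointed map $\kappa\colon BC\to K$ which is injective on cohomology in degrees $\leqslant m$.

Choose $d$ with $d(p-1)>m+2$, and a large $n\geqslant3$ prime to $q-1$. Then $N=\mathrm{SL}_n(\FF_q)$ is simple and is a direct factor of $\mathrm{GL}_n(\FF_q)$. So $H^i(N;\FF_p)=0$ for $0<i\leqslant m+2$. Let $C\cong\FF_q^{n-1}$ be the group of matrices $1+\sum_{j\geqslant2}b_jE_{1j}$, and put $\eta_1=1+E_{12}$.

The ungraded rack $U=C\bs N$ of Section~\ref{S:free} is finite and connected. It is a quandle because $\eta_1\in C$. The graded rack built from the same data is $\wh U$. On each of the two, take the classes $P((\kappa\gamma')^*\iota_i)$. The value of $\theta_c$ on them is $\sum_rJ_r((\kappa^r)^*c_r)$. The maps $(\kappa^r)^*$ are injective in degrees $\leqslant m$, by the K\"unneth formula, and they respect the base point conditions. So, by Proposition~\ref{P:free}, this value determines $c$. By Theorem~\ref{T:main}, every operation is some $\theta_c$.
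\end{proof}

\end{document}
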